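\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\wt}{\widetilde}

\title[An elementary proof for a quasilinear inverse source problem]
{An elementary proof of uniqueness in a quasilinear inverse source problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Liimatainen and Jaiswal proved that the Dirichlet-to-Neumann map of
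\[
\nabla\cdot((\sigma+qu)\nabla u)=F\quad\text{in }\Omega\subset\R^n,\quad n\ge2,
\]
given on an open set of boundary values, determines $\sigma$ and $F$ when $q$ is
known and neither $q$ nor $\nabla(\sigma/q)$ has zeros. We give a short proof of
this theorem that needs no complex geometric optics solutions and no uniqueness
theorem for a linear inverse problem. We continue the data analytically to large
boundary values. There the unknowns are tested against square roots of solutions
to a known linear equation, and the Stone--Weierstrass theorem applies. The domain
need not be simply connected, and $\nabla(\sigma/q)$ only has to be nonzero on a
dense set, which is optimal.

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with $C^\infty$
boundary, and fix $\alpha\in(0,1)$. All functions are real valued. For
$\sigma,q,F\in C^\infty(\Ob)$ we study the Dirichlet problem
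\begin{equation}\label{eq:main}
\begin{cases}
\nabla\cdot((\sigma+qu)\nabla u)=F&\text{in }\Omega,\\
u=f&\text{on }\p\Omega.
\end{cases}
\end{equation}
Call $u\in C^{2,\alpha}(\Ob)$ \emph{admissible} if it satisfies the ellipticity
condition $\sigma+qu>0$ on $\Ob$. Let $\cD\subset C^{2,\alpha}(\p\Omega)$ be the
set of those $f$ for which \eqref{eq:main} has an admissible solution $u_f$. By
Theorem \ref{thm:wp}, this set is open and $u_f$ is unique. The
Dirichlet-to-Neumann map (DN map) is
\[
\Lambda:\cD\to C^{1,\alpha}(\p\Omega),\qquad \Lambda(f)=\p_\nu u_f|_{\p\Omega},
\]
with $\nu$ the exterior unit normal. A tilde marks the objects that belong to a
second set of coefficients.

\begin{itemize}
\item \textbf{Inverse source problem:} Given $q$, do the values of $\Lambda$ on a
small open set determine $\sigma$ and $F$?
\end{itemize}

For $q=0$ they do not, because adding $\nabla\cdot(\sigma\nabla\varphi)$ to $F$,
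with $\varphi\in C_c^\infty(\Omega)$, changes each solution only by $\varphi$.
Liimatainen and Jaiswal \cite[Theorem 1.2]{LJ26} showed that the nonlinear term
removes this obstruction. We prove their theorem in the following slightly
stronger form.

\begin{theorem}\label{thm:main}
Let $\sigma,\tilde\sigma,q,F,\wt F\in C^\infty(\Ob)$. Suppose that $q$ has no
zeros in $\Ob$ and that $\nabla(\sigma/q)\ne0$ on a dense subset of $\Omega$. If
the DN maps $\Lambda$ and $\wt\Lambda$ of $(\sigma,q,F)$ and
$(\tilde\sigma,q,\wt F)$ agree on a nonempty open set
$\mathcal N\subset\cD\cap\wt\cD$, then
\[
\sigma=\tilde\sigma\quad\text{and}\quad F=\wt F\quad\text{in }\Omega.
\]
\end{theorem}

\begin{remark}
$\bullet$ In \cite{LJ26} the DN map is defined through the solutions close to a
fixed solution $u_0$ with $\sigma+qu_0\ge c>0$ and
$\nabla\cdot(q\nabla u_0)\le0$. These solutions are admissible, so that map is a
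restriction of ours, and Theorem \ref{thm:main} contains
\cite[Theorem 1.2]{LJ26}. We do not use the second inequality, and we do not
assume that $\Omega$ is simply connected.

$\bullet$ The condition on $\nabla(\sigma/q)$ cannot be weakened; see Remark
\ref{rem:sharp}.
\end{remark}

The case of an unknown $q$ was left open in \cite[Remark 1.3]{LJ26}. If $q$ and
$\tilde q$ have the same sign, our argument reduces it to the classical Calder\'on
problem. This corollary plays no part in the proof of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:q}
In Theorem \ref{thm:main}, let the second set of coefficients be
$(\tilde\sigma,\tilde q,\wt F)$, where $\tilde q\in C^\infty(\Ob)$ and
$q\tilde q>0$ on $\Ob$. Then $(\tilde\sigma,\tilde q,\wt F)=c\,(\sigma,q,F)$ for a
constant $c>0$.
\end{corollary}

The constant is unavoidable, as multiplying the equation by $c$ does not change
$\Lambda$.

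\subsection{Earlier works}
Inverse problems for nonlinear equations are most often treated by
differentiating the DN map, either once \cite{Isa93,Sun96} or several times
\cite{KLU18,FO20,LLLS21}. Liimatainen and Lin \cite{LL24} found in this way that a
nonlinearity can make a source identifiable. The proof in \cite{LJ26}, which is
the only earlier proof known to us, belongs to this line of work. The first
linearization and the uniqueness theorem for the magnetic Schr\"odinger operator
\cite{NSU95} give the linearized coefficients up to a gauge. The gauge is removed
by the second linearization and two applications of complex geometric optics (CGO)
solutions. Boundary determination and unique continuation for a coupled elliptic
system complete the argument.

Our proof is closer to the work of C\^arstea, Ghosh and Nakamura \cite{CGN} on the
porous medium equation; see also \cite{CGU23}. They obtain from an asymptotic
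expansion an integral identity containing a fractional power of a solution to a
conductivity equation. They choose that solution of the form $1+sH$, differentiate
once in $s$, and use the density of products of two solutions \cite{SU87}. We
borrow this substitution, but differentiate to all orders, which makes the density
statement elementary.

The use of the Stone--Weierstrass theorem in place of CGO solutions is due to
Liimatainen and Salo \cite{LS24}. That solutions of an elliptic equation separate
points is a known consequence of unique continuation; see \cite{LLS20}. Large
boundary values have been used to recover sources in the Monge--Amp\`ere and
$k$-Hessian equations \cite{CG26,Lin26}, where the measurements at large data are
assumed to be given. We reach them from an arbitrary open set through the analytic
dependence of solutions on boundary values, itself a familiar fact (see e.g.\
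\cite{KKU23}). The change of unknown in \eqref{eq:w} is a Kirchhoff
transformation, which appears for $\sigma=q=1$ in \cite[Remark 2.3]{LJ26}.

\subsection{Method of proof}
Say $q>0$. The DN map is real analytic, and $\cD$ is stable under increasing the
boundary value. Hence $\Lambda=\wt\Lambda$ for all large boundary values. For such
data the term $qu$ dominates $\sigma$, and the solutions are close to
$\eps^{-1}W^{1/2}$, where $\eps$ is small and $W>0$ solves the \emph{known}
equation $\nabla\cdot(q\nabla W)=0$. Comparing the two problems as $\eps\to0$
gives first
\[
\int_\Omega W^{1/2}\,q\,\nabla\Big(\frac{\sigma-\tilde\sigma}{q}\Big)\cdot\nabla V\,dx=0,
\quad\text{and then}\quad
\int_\Omega W^{-1/2}\,q\,\psi\,\nabla\Big(\frac{\sigma}{q}\Big)\cdot\nabla V\,dx=0.
\]
Here $V$ is any solution of the known equation, and $\psi$ is a fixed function
with $\nabla\cdot(q\nabla\psi)=F-\wt F$. The Taylor series of $(1+sW)^{\pm1/2}$
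contains every power of $W$. By the Stone--Weierstrass theorem both integrands
therefore vanish, and the theorem follows.

The proof is the same in all dimensions $n\ge2$. It relies only on linear elliptic
theory, the implicit function theorem, Schauder's fixed point theorem, the
Stone--Weierstrass theorem, and unique continuation for the scalar operator
$\nabla\cdot q\nabla$.

\section{Preliminaries}

Problem \eqref{eq:main} and admissibility are invariant under
$(q,F,u,f)\mapsto(-q,-F,-u,-f)$. Since $\Omega$ is connected and $q$ has no zeros,
we may and do assume that $q>0$. Put
\[
Pv=\nabla\cdot(q\nabla v),\qquad a=\sigma/q.
\]
The equation in \eqref{eq:main} reads
\begin{equation}\label{eq:N}
N(u):=\nabla\cdot(\sigma\nabla u)+\tfrac12P(u^2)=F,
\end{equation}
and the derivative of $N$ at $u$ is
\[
L_uv=\nabla\cdot(\sigma\nabla v)+P(uv)
=\nabla\cdot\big((\sigma+qu)\nabla v+qv\nabla u\big).
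\]
Because $N$ is quadratic,
\begin{equation}\label{eq:mid}
N(u_1)-N(u_2)=L_{(u_1+u_2)/2}(u_1-u_2).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $Lv=\nabla\cdot(\Theta\nabla v+vb)$, where the function $\Theta>0$ and the
vector field $b$ are of class $C^{1,\alpha}(\Ob)$. Then
$v\mapsto(Lv,v|_{\p\Omega})$ is an isomorphism from $C^{2,\alpha}(\Ob)$ onto
$C^\alpha(\Ob)\times C^{2,\alpha}(\p\Omega)$.
\end{lemma}

\begin{proof}
By the Fredholm alternative \cite[Theorem 6.15]{GT} it suffices to prove
injectivity. Let $Lv=0$ and $v|_{\p\Omega}=0$. The adjoint
$L^*\phi=\nabla\cdot(\Theta\nabla\phi)-b\cdot\nabla\phi$ has no zeroth order term,
so $L^*\phi=v$ has a solution $\phi\in C^{2,\alpha}(\Ob)$ vanishing on $\p\Omega$
\cite[Theorem 6.14]{GT}. Then $\int_\Omega v^2\,dx=\int_\Omega\phi\,Lv\,dx=0$.
\end{proof}

\begin{theorem}[Well-posedness]\label{thm:wp}
\leavevmode
\begin{enumerate}
\item[(a)] Problem \eqref{eq:main} has at most one admissible solution.
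\item[(b)] The set $\cD$ is open, and $f\mapsto u_f$ is real analytic from $\cD$
to $C^{2,\alpha}(\Ob)$.
\item[(c)] If $f_0\in\cD$, $f\in C^{2,\alpha}(\p\Omega)$ and $f\ge f_0$, then
$f\in\cD$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The mean of two admissible functions is admissible, so \eqref{eq:mid} and
Lemma \ref{lem:lin} apply.

(b) The map $(f,u)\mapsto(N(u)-F,\,u|_{\p\Omega}-f)$ is a continuous polynomial.
By Lemma \ref{lem:lin}, its derivative in $u$ is invertible at every admissible
$u$. Admissibility is an open condition, so the claim follows from (a) and the
analytic implicit function theorem \cite[\S15]{Dei}.

(c) For admissible $u$ set $w=(a+u)^2$. Then
$(\sigma+qu)\nabla u=\frac12q\nabla w-q\sqrt w\,\nabla a$, and \eqref{eq:N}
becomes
\begin{equation}\label{eq:w}
Pw=2\nabla\cdot(q\sqrt w\,\nabla a)+2F.
\end{equation}
Let $w_0=(a+u_{f_0})^2>0$, and fix $p>n/(1-\alpha)$. Recall that
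$P:W_0^{1,p}(\Omega)\to W^{-1,p}(\Omega)$ is an isomorphism \cite{Sim}. For
$z\in C(\Ob)$ we can thus define $Tz\in W^{1,p}(\Omega)$ by
\[
P(Tz)=2\nabla\cdot\big(q\sqrt{\max(z,w_0)}\,\nabla a\big)+2F,
\qquad Tz|_{\p\Omega}=(a+f)^2 .
\]
The map $T:C(\Ob)\to W^{1,p}(\Omega)$ is continuous, and
$\|Tz\|_{W^{1,p}}\le C(1+\|z\|_\infty^{1/2})$. Since $W^{1,p}(\Omega)$ embeds
compactly in $C(\Ob)$, $T$ sends a large closed ball of $C(\Ob)$ into a compact
subset of that ball. By Schauder's theorem \cite[Corollary 11.2]{GT} it has a
fixed point $w$.

We check that the truncation is inactive. On $\p\Omega$ we have
$a+f\ge a+f_0>0$, so $\eta=\max(w_0-w,0)$ lies in $H_0^1(\Omega)$. Test
\[
P(w-w_0)=2\nabla\cdot\Big(q\big(\sqrt{\max(w,w_0)}-\sqrt{w_0}\big)\nabla a\Big)
\]
with $\eta$. The vector field on the right vanishes where $w<w_0$, and
$\nabla\eta=0$ almost everywhere on the rest of $\Omega$. Hence
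$\int_\Omega q|\nabla\eta|^2dx=0$, so $w\ge w_0$ and $w$ solves \eqref{eq:w}.

As $w$ is bounded away from zero, $\sqrt w$ is as regular as $w$. The right side
of \eqref{eq:w} is therefore in $L^p$, which gives
$w\in W^{2,p}(\Omega)\subset C^{1,\alpha}(\Ob)$ \cite[Theorem 9.15]{GT}. It is
then in $C^\alpha$, which gives $w\in C^{2,\alpha}(\Ob)$. Now $u=\sqrt w-a$ is an
admissible solution of \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $\nabla a=0$ in a ball $B\subset\Omega$, and take a nonzero
$\psi\in C_c^\infty(B)$ with $\psi\ge0$. If $w>0$ solves \eqref{eq:w}, then
$w+2\psi$ solves \eqref{eq:w} with the source $F+P\psi\neq F$ and has the same
Cauchy data. The two sources thus have the same DN map on $\cD$.
\end{remark}

\section{Large boundary values}\label{sec:large}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Fix
$f_0\in\mathcal N$.

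\begin{lemma}\label{lem:cont}
We have $\Lambda(f)=\wt\Lambda(f)$ for every $f\in C^{2,\alpha}(\p\Omega)$ with
$f\ge f_0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:wp}, $f_s=f_0+s(f-f_0)$ lies in $\cD\cap\wt\cD$ for
$0\le s\le1$, and $\Lambda(f_s)-\wt\Lambda(f_s)$ is real analytic in $s$. It
vanishes for small $s$, hence also for $s=1$.
\end{proof}

Define
\[
\cH=\{W\in C^\infty(\Ob):PW=0\},\qquad \cH_+=\{W\in\cH:W>0\text{ on }\Ob\}.
\]
Note that if $W\in\cH$, then $1+sW\in\cH_+$ for small $|s|$.

Let $W\in\cH_+$ and $U=W^{1/2}$. For small $\eps>0$ we have $\eps^{-1}U\ge f_0$ on
$\p\Omega$. Let $u_\eps$ and $\tilde u_\eps$ be the admissible solutions of the
two problems with boundary value $\eps^{-1}U|_{\p\Omega}$. By Lemma
\ref{lem:cont} they have the same Cauchy data.

\begin{lemma}\label{lem:limit}
As $\eps\to0$, both $\eps u_\eps$ and $\eps\tilde u_\eps$ converge to $U$ in
$C^{2,\alpha}(\Ob)$.
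\end{lemma}

\begin{proof}
Consider the problem
\[
\eps\nabla\cdot(\sigma\nabla y)+\tfrac12P(y^2)=\eps^2F,\qquad
y|_{\p\Omega}=U|_{\p\Omega}.
\]
At $\eps=0$ it is solved by $y=U$, and its linearization $v\mapsto P(Uv)$ there is
covered by Lemma \ref{lem:lin}. The implicit function theorem gives solutions
$y_\eps\to U$ in $C^{2,\alpha}(\Ob)$. For small $\eps>0$, the function
$y_\eps/\eps$ is an admissible solution of \eqref{eq:N}, so it equals $u_\eps$.
The same argument applies to $\tilde u_\eps$.
\end{proof}

Subtract the equations \eqref{eq:N} for $u_\eps$ and $\tilde u_\eps$, and
integrate against $V\in\cH$. Since $u_\eps^2-\tilde u_\eps^2$ has zero Cauchy
data, Green's formula removes the term $P(u_\eps^2-\tilde u_\eps^2)$. What remains
is
\begin{equation}\label{eq:id}
\int_\Omega V\,\nabla\cdot(\sigma\nabla u_\eps-\tilde\sigma\nabla\tilde u_\eps)\,dx
=\int_\Omega V(F-\wt F)\,dx .
\end{equation}
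Put $k=(\sigma-\tilde\sigma)/q$. Multiplying \eqref{eq:id} by $\eps$ and letting
$\eps\to0$, we obtain
\begin{equation}\label{eq:id1}
\int_\Omega V\,\nabla\cdot\big(qk\nabla W^{1/2}\big)\,dx=0
\qquad\text{for all }V\in\cH,\ W\in\cH_+ .
\end{equation}

\section{Boundary determination}\label{sec:bdry}

We show that $k=0$ on $\p\Omega$. Let $W\in\cH$, and apply \eqref{eq:id1} to the
functions $1$ and $1+sW$. By the divergence theorem,
\[
\int_{\p\Omega}qk\,(1+sW)^{-1/2}\,\p_\nu W\,dS=0
\]
for small $s\neq0$. The first two Taylor coefficients at $s=0$ give
\begin{equation}\label{eq:bdry}
\int_{\p\Omega}qk\,\p_\nu W\,dS=0,\qquad
\int_{\p\Omega}qk\,W\p_\nu W\,dS=0 .
\end{equation}
Recall that $\int_{\p\Omega}qW\p_\nu W\,dS=\int_\Omega q|\nabla W|^2dx$. If we
choose $W\in\cH$ with $W=k$ on $\p\Omega$, the first identity in \eqref{eq:bdry}
says that $\nabla W=0$. So $k$ equals a constant $c$ on $\p\Omega$. The second
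identity now reads $c\int_\Omega q|\nabla W|^2dx=0$ for all $W\in\cH$, and
therefore $c=0$.

\section{Recovering \texorpdfstring{$\sigma$}{sigma}}\label{sec:sigma}

The interior recovery of both unknowns rests on the next lemma, which is proved in
the Appendix.

\begin{lemma}\label{lem:dens}
Let $\beta\in\{\frac12,-\frac12\}$ and $Y\in C^\infty(\Ob;\R^n)$. If
\[
\int_\Omega W^\beta\,Y\cdot\nabla V\,dx=0
\qquad\text{for all }V\in\cH,\ W\in\cH_+,
\]
then $Y=0$.
\end{lemma}

Because $k$ vanishes on $\p\Omega$, two integrations by parts in \eqref{eq:id1}
produce no boundary terms. Moreover
$\nabla\cdot(qk\nabla V)=q\nabla k\cdot\nabla V$ for $V\in\cH$. Thus
\[
\int_\Omega W^{1/2}\,q\nabla k\cdot\nabla V\,dx=0
\qquad\text{for all }V\in\cH,\ W\in\cH_+ .
\]
Lemma \ref{lem:dens} gives $\nabla k=0$. By Section \ref{sec:bdry}, $k=0$ in
$\Omega$, that is, $\sigma=\tilde\sigma$.

\section{Concluding the proof}

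It remains to recover the source. Let $\psi\in C^\infty(\Ob)$ solve
\[
P\psi=F-\wt F\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\p\Omega.
\]
Take $W\in\cH_+$ and $U,u_\eps,\tilde u_\eps$ as in Section \ref{sec:large}, and
set
\[
v_\eps=(u_\eps-\tilde u_\eps)/\eps,\qquad U_\eps=\eps(u_\eps+\tilde u_\eps)/2 .
\]
Then $v_\eps$ has zero Cauchy data. Since $\sigma=\tilde\sigma$, identity
\eqref{eq:mid} gives
\[
\eps\nabla\cdot(\sigma\nabla v_\eps)+P(U_\eps v_\eps)=F-\wt F .
\]
By Lemma \ref{lem:limit}, the operator acting on $v_\eps$ converges to
$v\mapsto P(Uv)$ in the norm of operators $C^{2,\alpha}(\Ob)\to C^\alpha(\Ob)$. By
Lemma \ref{lem:lin}, this limit is invertible on functions that vanish on
$\p\Omega$. The inverses therefore converge as well, and
\[
v_\eps\to\psi/U\quad\text{in }C^{2,\alpha}(\Ob).
\]
In particular $\psi$ has zero Cauchy data, so the right side of \eqref{eq:id}
equals $\int_\Omega V\,P\psi\,dx=0$. Dividing \eqref{eq:id} by $\eps$ and
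integrating by parts twice, we find
\[
0=\int_\Omega V\,\nabla\cdot(\sigma\nabla v_\eps)\,dx
=\int_\Omega v_\eps\,\nabla\cdot(aq\nabla V)\,dx
=\int_\Omega v_\eps\,q\nabla a\cdot\nabla V\,dx .
\]
In the limit $\eps\to0$ this becomes
\[
\int_\Omega W^{-1/2}\,q\psi\nabla a\cdot\nabla V\,dx=0
\qquad\text{for all }V\in\cH,\ W\in\cH_+ .
\]
The function $\psi$ does not depend on $W$ or $V$, so Lemma \ref{lem:dens} yields
$\psi\nabla a=0$. As $\nabla a\ne0$ on a dense set, $\psi=0$. Hence $F=\wt F$, and
Theorem \ref{thm:main} is proved. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor:q}]
We may assume that $q,\tilde q>0$. Lemma \ref{lem:cont} does not use $q=\tilde q$,
and Lemma \ref{lem:limit} applies to each equation separately. For
$g\in C^\infty(\p\Omega)$, let $W$ and $\wt W$ solve $\nabla\cdot(q\nabla W)=0$
and $\nabla\cdot(\tilde q\nabla\wt W)=0$ with boundary value $g$. If $g>0$, the
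two lemmas, applied to the boundary values $\eps^{-1}g^{1/2}$, give
$\p_\nu W=\p_\nu\wt W$. By adding constants we get this for all $g$. For
$g=\tilde q/q$ it follows that
\[
\int_\Omega q|\nabla W|^2dx=\int_{\p\Omega}\tilde q\,\p_\nu W\,dS
=\int_{\p\Omega}\tilde q\,\p_\nu\wt W\,dS=0 .
\]
So $\tilde q=cq$ on $\p\Omega$ for a constant $c>0$, and the conductivities $cq$
and $\tilde q$ have the same map from boundary voltages to boundary currents. This
map determines a smooth positive conductivity, by \cite{SU87} for $n\ge3$ and by
\cite{Nac96} for $n=2$. Thus $\tilde q=cq$ in $\Omega$. Now divide the second
equation by $c$ and apply Theorem \ref{thm:main}.
\end{proof}

\section*{Appendix A: Density of powers of solutions}

We use the unique continuation principle \cite{Aro57} in the following form: if
$q$ is smooth and positive, a solution of $Pv=0$ in a connected open set that
vanishes on a nonempty open subset vanishes identically.

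\begin{proof}[Proof of Lemma \ref{lem:dens}]
We first recall why $\cH$ separates the points of $\Ob$. Extend $q$ to a smooth
positive function on $\R^n$, and take an open ball $B\supset\Ob$. For distinct
$x,y\in\Ob$, let $G\in L^1(B)$ be the difference of the Dirichlet Green functions
with these poles, so that $PG=\delta_x-\delta_y$ in $B$ and $G=0$ on $\p B$. Every
solution $W\in C^\infty(\overline B)$ of $PW=0$ restricts to an element of $\cH$
and satisfies
\[
W(x)-W(y)=\int_{\p B}qW\p_\nu G\,dS .
\]
If this were zero for all such $W$, then $\p_\nu G=0$ on $\p B$. The extension of
$G$ by zero would solve $PG=0$ in the connected set $\R^n\setminus\{x,y\}$. Unique
continuation would give $G=0$, contradicting $PG=\delta_x-\delta_y$.

Now fix $V\in\cH$ and put $\rho=Y\cdot\nabla V$. For $W\in\cH$ and small $|s|$,
the hypothesis gives $\int_\Omega(1+sW)^\beta\rho\,dx=0$. Differentiate $m$ times
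at $s=0$. Since $\beta(\beta-1)\cdots(\beta-m+1)\ne0$, we get
$\int_\Omega W^m\rho\,dx=0$ for every $m\ge0$, and hence
\[
\int_\Omega e^W\rho\,dx=0\qquad\text{for all }W\in\cH .
\]
Because $\cH$ is a vector space, the span of the functions $e^W$ is an algebra. It
contains the constants and separates points, so it is dense in $C(\Ob)$ by the
Stone--Weierstrass theorem. Therefore $\rho=0$.

We have shown that every $V\in\cH$ is constant along the integral curves of $Y$ in
$\Omega$. As $\cH$ separates points, each of these curves is a single point. Thus
$Y=0$.
\end{proof}

\end{document}
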